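\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hor}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sharp orthogonality for the Zeckendorf sum of digits]{Sharp Orthogonality to Multiplicative Functions for the Zeckendorf Sum-of-Digits Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
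Let $s_\varphi$ be the Zeckendorf sum-of-digits function. We prove that the maximum of $|\sum_{n\le N}(-1)^{s_\varphi(n)}m(n)|$ over all multiplicative functions $m:\N\to[-1,1]$ is asymptotic to $\frac{\pi}{2}N/\log N$. An analogous formula holds for complex $m$ and for all shifts of $e^{2\pi i\vartheta s_\varphi(n)}$, $\vartheta\notin\Z$. On the interval $(N-H,N]$ the maximum has order $H\log(2N/H)/\log N$, in the whole range $1\le H\le N$.
\end{abstract}

\maketitle

\section{Introduction}

Sarnak's conjecture \cite{Sarnak} predicts that $\sum_{n\le N}\mu(n)x_n=o(N)$ whenever $(x_n)$ is read off a dynamical system of zero entropy. Many known cases rest on the criterion of K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ}, which applies equally to every bounded multiplicative function in place of $\mu$. One may then ask how large the sum is for the worst such function. The classical example is $x_n=e(\alpha n)$, where $e(t)=e^{2\pi it}$. For $\alpha$ on the minor arcs, Montgomery and Vaughan \cite{MV} showed that the answer has order $N/\log N$, and Granville and Lamzouri \cite{GL} recently showed that values of this size come from the integers with a very large prime factor.

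Here we study the question for $s_\varphi(n)$, the number of terms in the representation of $n$ as a sum of non-consecutive Fibonacci numbers. Drmota, M\"ullner and Spiegelhofer \cite{DMS1} proved that
\begin{equation}\label{eqold}
\sum_{n\le N}(-1)^{s_\varphi(n)}m(n)=o(N)
\end{equation}
for every bounded multiplicative function $m$, without a rate. Later \cite{DMS2} they obtained a power saving for $\sum_{p\le N}e(\vartheta s_\varphi(p))$, and pointed out that their method also gives a power saving in \eqref{eqold} when $m=\mu$. This uses identities of Vaughan's type, which a general multiplicative function does not have. More recent work treats primes in several integer bases \cite{MS} and polynomial values in linear recurrence expansions \cite{DMR}. To our knowledge, the true size of the sum \eqref{eqold} for general $m$ has not been determined.

We determine it, including the constant.

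\begin{theorem}\label{Thmain}
As $m$ ranges over the multiplicative functions $\N\to[-1,1]$, we have
\[
\max_m\Bigl|\sum_{n\le N}(-1)^{s_\varphi(n)}m(n)\Bigr|
=\Bigl(\frac\pi2+O\bigl((\log N)^{-1/26}\bigr)\Bigr)\frac N{\log N}.
\]
Moreover, there is a single completely multiplicative $m:\N\to\{-1,1\}$ for which the sum is $(\pi/2+o(1))N/\log N$ along a sequence of integers $N\to\infty$.
\end{theorem}

There is a more general statement. Let $\cM$ be the set of complex multiplicative functions with $|m|\le1$, and fix $\vartheta\in\R\setminus\Z$. For integers $1\le H\le N$ and $b\ge0$ put
\[
S_b(N,H)=\max_{m\in\cM}\Bigl|\sum_{N-H<n\le N}e\bigl(\vartheta s_\varphi(n+b)\bigr)m(n)\Bigr|.
\]
Let $\zeta_1,\zeta_2,\ldots$ be independent and uniformly distributed on the closed subgroup $\Gamma$ of the unit circle generated by $e(\vartheta)$, and set
\[
C_\vartheta(m)=\sum_{K\ge1}\frac1{K(K+1)}\,\E\Bigl|\sum_{k\le K}m(k)\zeta_k\Bigr|,
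\qquad C_\vartheta=\sup_{m\in\cM}C_\vartheta(m).
\]
The expectation lies between $1$ and $\sqrt K$, so $1\le C_\vartheta<2$.

\begin{theorem}\label{Thgen}
Uniformly in $b\ge0$ we have
\[
S_b(N,N)=(C_\vartheta+o(1))\frac N{\log N}\qquad(N\to\infty).
\]
For every multiplicative function with $|m|\le B$ and all $N\ge2$, $b\ge0$, we have $\sum_{n\le N}e(\vartheta s_\varphi(n+b))m(n)\ll_\vartheta B^2N/\log N$.
\end{theorem}

We also find the order of magnitude on intervals of every length. Let $L(N,H)$ be the number of integers in $(N-H,N]$ with a prime factor larger than $H$.

\begin{theorem}\label{Thshort}
For all sufficiently large $N$, all $1\le H\le N$ and all $b\ge0$,
\begin{equation}\label{eqorder}
S_b(N,H)\asymp_\vartheta H\,\frac{\log(2N/H)}{\log N}.
\end{equation}
If $H\ge N^{2/3+\varepsilon}$ with $\varepsilon>0$ fixed, then more precisely
\begin{equation}\label{eqshort}
S_b(N,H)=L(N,H)+O_{\vartheta,\varepsilon}\Bigl(H\,\frac{\log\log(9N/H)}{\log N}\Bigr).
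\end{equation}
\end{theorem}

Thus \eqref{eqold} persists on $(N-H,N]$, uniformly for $m\in\cM$, if and only if $H=N^{1-o(1)}$.

As in \cite{MV,GL}, the main term comes from the integers $kp$ with $k$ small and $p$ prime, where the value $m(p)$ can be chosen freely. To evaluate it we need to know that the sums of digits of $p,2p,3p,\ldots$ behave independently. Let $A\ge1$ and $b\ge0$ be integers and let $\theta_1,\ldots,\theta_A$ be real, with $\theta_A\notin\Z$. Put $\cA=\{a:\theta_a\ne0\}$ and
\begin{equation}\label{eqf}
f(n)=e\Bigl(\sum_{a\le A}\theta_as_\varphi(an+b)\Bigr),\qquad
\gamma=\begin{cases}\|\theta_A\|^2/\log(2A)&\text{if }|\cA|\le2,\\ \|\theta_A\|^2A^{-11}&\text{otherwise,}\end{cases}
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Note that $\gamma<1$.

\begin{theorem}\label{Thprimes}
For $x\ge2$ we have
\[
\sum_{p\le x}f(p)\ll A^3(\log x)^4x^{1-c\gamma},
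\]
where $c>0$ and the implied constant are absolute.
\end{theorem}

The case $A=1$, $b=0$ is the estimate of \cite{DMS2} mentioned above, which we do not assume. Sums of digits of several multiples of an integer in an integer base, and the application to multiplicative functions, were studied by Dartyge and Tenenbaum \cite{DT}.

We prove Theorem~\ref{Thprimes} by removing blocks of digits, one at a time, until a Gowers norm remains. This strategy is due to Spiegelhofer \cite{Sp}, building on Mauduit and Rivat \cite{MR} and Konieczny \cite{Ko}, and it is also used in \cite{DMS2,MS}. The detection of Zeckendorf digits on a two-dimensional torus appears in \cite{DMS2}. The main new ingredient is a Gowers norm bound for the products \eqref{eqf} with explicit dependence on $A$. It comes from one isolated corner of the rectangle that detects a digit.

\begin{remark}
Our proof of the asymptotic formula in Theorem~\ref{Thmain} is also uniform under the shift $n\mapsto n+b$. The formula therefore holds for every sequence in the orbit closure of $((-1)^{s_\varphi(n)})_{n\ge0}$.
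\end{remark}

Section~\ref{sec2} sets up the torus, and Section~\ref{sec3} contains the Gowers norm bound. In Section~\ref{sec4} we estimate bilinear sums and prove Theorem~\ref{Thprimes}. The other three theorems follow in Section~\ref{sec5}. The letter $p$ always denotes a prime, and $c$ is a positive constant that may change from line to line.

\section{The Zeckendorf Expansion on a Torus}\label{sec2}

Let $\varphi=(1+\sqrt5)/2$ and $\psi=-1/\varphi$, so that the Fibonacci numbers are $F_i=(\varphi^i-\psi^i)/\sqrt5$. We write $n=\sum_{i\ge2}\varepsilon_i(n)F_i$ with digits $0,1$ and no two adjacent ones. Then $s_\varphi(n)=\sum_i\varepsilon_i(n)$.

Let $z'$ denote the conjugate of $z\in\Z[\varphi]$, and put
\[
\cL=\{(z,z'):z\in\Z[\varphi]\},\qquad \T=\R^2/\cL,\qquad T(x_1,x_2)=(x_1/\varphi,x_2/\psi).
\]
The map $T$ preserves $\cL$ and is an automorphism of $\T$. Distances are measured in the maximum norm. For $t\in\R$ we write $\hor t$ for the class of $(t,0)$ in $\T$. All rectangles have sides parallel to the axes, $|Q|$ is the area of $Q$, and we use the same letter for a rectangle and its image in $\T$.

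Since $|zz'|\ge1$ for $z\ne0$, a rectangle $Q$ contains at most $1+|Q|$ points of $\cL$, and it injects into $\T$ if $|Q|<1$. It contains $\gg|Q|$ points if $|Q|$ is large enough, because a power of $T$ makes its sides comparable. Now let $Q$ have width $w$ and height $h$, with $wh<1$. Counting lattice points in rectangles of size $(J\pm w)\times h$, we obtain, uniformly in $x\in\T$,
\begin{equation}\label{eqline}
\operatorname{meas}\{t\in[0,J]:x+\hor t\in Q\}\asymp J|Q|,
\end{equation}
provided that $J\ge2w$ and $Jh$ exceeds an absolute constant.

Let $\chi$ be the indicator function on $\T$ of the rectangle $\cR=[1,\varphi)\times(\psi,\psi^2)$, which has area $1/\varphi$.

\begin{lemma}\label{Ledigit}
For $n\ge0$ and $i\ge2$ we have $\varepsilon_i(n)=\chi\bigl(T^i\hor{\sqrt5\,n+1}\bigr)$.
\end{lemma}

\begin{proof}
Put $z(n)=\sum_i\varepsilon_i(n)\varphi^i$. Then $z(n)-z(n)'=\sqrt5\,n$, and $z(n)'$ lies in the interval $(-\varphi^{-2},\varphi^{-1})$ of length one. Conversely, let $z\in\Z[\varphi]$ satisfy $z>-\varphi$, with $z'$ in this interval. The integer $k=(z-z')/\sqrt5$ is larger than $-1$, and $z-z(k)$ is a rational integer of absolute value less than one. So $z=z(k)$. Hence, for real $t\ge0$, we have $\chi(\hor t)=1$ if and only if $t\in z(k)+[1,\varphi)$ for some $k\ge0$.

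Every $t\ge0$ has a unique expansion in powers of $\varphi$ with digits $0,1$, no two adjacent ones and no tail $1010\ldots$, and $t<\varphi^j$ exactly when all digits of index at least $j$ vanish \cite{Parry}. The condition above therefore says that the digit of index $0$ is $1$. It follows that $\chi(T^i\hor t)$ is the digit of $t$ of index $i$.

Finally, $\sqrt5\,n+1=z(n)+(1-z(n)')$, and $0<1-z(n)'<\varphi$. So the digits of this number of index $i\ge2$ are the $\varepsilon_i(n)$.
\end{proof}

For a finite interval $W\subset\Z$ let $D_W=\sum_{k\in W}\chi\circ T^k$. For a function $D$ on $\T$ and a rectangle $Q=[a_1,b_1]\times[a_2,b_2]$ put
\[
\Box D(Q)=D(b_1,b_2)-D(a_1,b_2)-D(b_1,a_2)+D(a_1,a_2).
\]
We single out the point $P=\hor{-1}$ and the cross
\[
\cC=\bigl([-1,1]\times\{0\}\bigr)\cup\bigl(\{0\}\times[-1,1]\bigr)\subset\T.
\]

\begin{lemma}\label{Lecorner}
Suppose that $\{-1,0,1\}\subseteq W$. If $Q$ does not meet $\cC$, then $\Box D_W(Q)=0$. There is a neighbourhood of $P$, independent of $W$, such that for $Q$ in this neighbourhood
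\[
\Box D_W(Q)=\begin{cases}1&\text{if $P$ is an interior point of $Q$},\\0&\text{if }P\notin Q.\end{cases}
\]
\end{lemma}

\begin{proof}
Give the lower left and upper right corners of a rectangle the sign $+$, and the other two the sign $-$. If $D$ is the indicator function of a rectangle in $\R^2$ with no corner on the boundary of $Q$, then $\Box D(Q)$ is the signed number of its corners in $Q$. We apply this to the lattice translates of the rectangles $T^{-k}\cR$.

For $z\in\Z[\varphi]$ the class of $(t,z')$ is $\hor{t-z}$. So the positive corners of $\cR$ are $\hor{-\varphi^{-1}}$ and $\hor{-1}$, and the negative ones are $\hor{-\varphi}$ and $0$. As $T$ reverses the vertical direction, $T^{-k}\cR$ has the corners
\[
\hor{-\varphi^{k-1}},\ \hor{-\varphi^k}\ \text{ of sign }(-1)^k,\qquad
\hor{-\varphi^{k+1}},\ 0\ \text{ of sign }(-1)^{k+1}.
\]
The points $\hor{-\varphi^k}$, $k\in\Z$, are distinct and nonzero. Since $\hor{-\varphi^k}$ is also the class of $(0,\psi^k)$, they lie on $\cC$ and accumulate only at $0$. In particular $P$ is isolated among the corners. It occurs for $k=1,0,-1$, with signs $-,+,+$, and these add up to $1$.
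\end{proof}

Next we find points at which the largest multiplier $A$ sees this corner and the other multipliers see none. Put
\[
(\Delta,M_0)=\begin{cases}(1/100,\ A^2/4)&\text{if }|\cA|\le2,\\ (1/(100A^4),\ 1)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{Legood}
For every $y\in\T$ there are at least $M_0$ points $x\in\T$ such that $Ax+y=P$ and $\dist(ax+y,\cC)>\Delta$ for all $a\in\cA\setminus\{A\}$.
\end{lemma}

\begin{proof}
The solutions of $Ax+y=P$ form a coset of $A^{-1}\cL/\cL\cong(\Z/A\Z)^2$. This settles the case $|\cA|=1$.

Let $\cA=\{a,A\}$ with $a<A$, and put $q=A/\gcd(a,A)\ge2$. As $x$ runs through the solutions, $ax+y$ runs uniformly through a coset of $q^{-1}\cL/\cL$. The $\Delta$-neighbourhood of $\cC$ is covered by two rectangles of area at most $1/8$. It thus contains at most $2+q^2/4\le3q^2/4$ of the $q^2$ points of this coset, as required.

Now let $|\cA|>2$. We have $ax+y=P-ix$ with $i=A-a$, and $P$ is the class of both $(-1,0)$ and $(0,1)$. So if a solution $x$ fails the condition, then for some $1\le i<A$ the point $ix$ lies in
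\[
Q_1=[-3,3]\times[-\Delta,\Delta]\quad\text{or}\quad Q_2=[-\Delta,\Delta]\times[-3,3].
\]
Some prime $p$ divides $A$ to a higher power than it divides $i$. We say that $x$ fails with type $(p,1)$ or $(p,2)$, according to the rectangle.

Suppose that $x$ and $\tilde x$ fail with the same type, with multipliers $i$ and $j$, and let $l=\operatorname{lcm}(i,j)$. Then $l(x-\tilde x)$ has a representative with coordinates bounded by $6A$ and $2A\Delta$, in some order. Multiplied by $A$, this representative becomes a point $(z,z')\in\cL$ with $|zz'|\le12A^4\Delta<1$. Hence $l(x-\tilde x)=0$. As $\gcd(l,A)$ divides $A/p$, we get $(A/p)(x-\tilde x)=0$.

Identify the solutions with $(\Z/A\Z)^2$. We have shown that for each $p\mid A$ the two types exclude at most two of the $p^2\ge4$ classes modulo $p$. By the Chinese remainder theorem some solution is not excluded.
\end{proof}

\section{Gowers Norms}\label{sec3}

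For $y\in\T$ and a finite interval $W\subset\Z$ define
\[
\Phi_{W,y}(x)=e\Bigl(\sum_{a\in\cA}\theta_aD_W(ax+y)\Bigr)\qquad(x\in\T).
\]
Fix $d\ge2$. For $\bx=(x_0,\ldots,x_d)\in\T^{d+1}$ and $\omega\in\{0,1\}^d$ write $x_\omega=x_0+\sum_i\omega_ix_i$. With $\mathcal J$ denoting complex conjugation, the Gowers norm of a function $\Phi$ on $\T$ is given by
\[
\|\Phi\|_{U^d}^{2^d}=\int_{\T^{d+1}}\Psi(\bx)\,d\bx,\qquad\Psi(\bx)=\prod_\omega\mathcal J^{|\omega|}\Phi(x_\omega),
\]
where we use the Haar probability measure. Constants in this section depend only on $d$.

\begin{proposition}\label{PrGowers}
If $W$ consists of $\ell$ integers, then $\|\Phi_{W,y}\|_{U^d}\ll\varphi^{-c\gamma\ell}$.
\end{proposition}

\begin{proof}
Let $\Phi=\Phi_{W,y}$. We average $\Psi$ over horizontal translations of increasing size. This leaves its integral unchanged, and we show that each step reduces its supremum.

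Let $c_0>0$ be small in terms of $d$. Put $\delta=\varphi^{-j}$, where $j$ is the least odd integer with $\delta\le c_0\Delta/A$. Then
\begin{equation}\label{eqpar}
|\cA|A\delta\le c_0,\qquad M_0\delta^2\|\theta_A\|^2/j\gg\gamma.
\end{equation}
Since $(\varphi^j,\psi^j)\in\cL$, the point $\hor{1/\delta}$ is the class of $(0,\delta)$.

For a probability measure $\sigma$ on $\R^{d+1}$ put $\Psi_\sigma(\bx)=\int\Psi(\bx+\hor\bt)\,d\sigma(\bt)$, where $\hor\cdot$ acts on each coordinate. Let $\mathbf u=(3\delta/4,0,\ldots,0)$ and $\mathbf v=(1/\delta,0,\ldots,0)$. Let $\nu$ be the convolution of the uniform distributions on $[0,\delta^{-2}]^{d+1}$ and on $\{0,\mathbf u,\mathbf v,\mathbf u+\mathbf v\}$. We claim that if $\{-1,0,1\}\subseteq W$ and $\sigma$ is supported in $[0,\delta^2]^{d+1}$, then
\begin{equation}\label{eqstep}
\sup|\Psi_{\sigma*\nu}|\le\bigl(1-cM_0\delta^2\|\theta_A\|^2\bigr)\sup|\Psi_\sigma|.
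\end{equation}

Call $\bx$ \emph{good} if
\begin{itemize}
\item[(a)] $x_0\in x^*+[-\delta/2,-\delta/4]\times(-\delta,0)$ for one of the points $x^*$ of Lemma~\ref{Legood};
\item[(b)] $\dist(ax_\omega+y,\cC)>A\delta$ for all $a\in\cA$ and all $\omega\ne0$.
\end{itemize}
Let $\bx$ be arbitrary and let $\bt$ be uniform in $[0,\delta^{-2}]^{d+1}$. The rectangles in (a) are disjoint, because the points $x^*$ are $1/A$-separated. By \eqref{eqline}, $\bx+\hor\bt$ satisfies (a) with probability $\gg M_0\delta^2$. Each vertex with $\omega\ne0$ involves some $t_i$ with $i\ge1$. Applying \eqref{eqline} to that variable, we see that for any given $t_0$ condition (b) fails with probability $O(|\cA|A\delta)$, which is at most $1/2$. So $\bx+\hor\bt$ is good with probability $\gg M_0\delta^2$.

Now let $\bx$ be good. The function $\rho(x)=\Phi(x+\hor{1/\delta})\overline{\Phi(x)}$ satisfies, for $t\ge0$,
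\[
\rho(x+\hor t)\overline{\rho(x)}=e\Bigl(\sum_{a\in\cA}\theta_a\,\Box D_W\bigl(ax+y+[0,at]\times[0,a\delta]\bigr)\Bigr).
\]
Let $0\le t\le\delta$. For $x=x_\omega$ with $\omega\ne0$ this expression is $1$, by (b) and Lemma~\ref{Lecorner}. For $x=x_0$ the rectangle belonging to $a$ lies within $A\delta$ of $ax^*+y$, so only $a=A$ contributes. By Lemma~\ref{Lecorner} the expression is then $1$ if $t<\delta/4$ and $e(\theta_A)$ if $t>\delta/2$.

A translation from the support of $\sigma$ moves each vertex by at most $(d+1)\delta^2<\delta/4$. Hence, with $\zeta=\prod_\omega\mathcal J^{|\omega|}\rho(x_\omega)$,
\[
\Psi_\sigma(\bx+\hor{\mathbf v})=\zeta\,\Psi_\sigma(\bx),\qquad
\Psi_\sigma(\bx+\hor{\mathbf u+\mathbf v})=e(\theta_A)\zeta\,\Psi_\sigma(\bx+\hor{\mathbf u}).
\]
One of $\zeta$ and $e(\theta_A)\zeta$ equals $e(\alpha)$ with $\|\alpha\|\ge\|\theta_A\|/2$, and $|1+e(\alpha)|\le2-8\|\alpha\|^2$. So the mean of $\Psi_\sigma$ over these four points has modulus at most $(1-\|\theta_A\|^2/2)\sup|\Psi_\sigma|$. This proves \eqref{eqstep}.

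We have $\Phi_{W,y}=\Phi_{W-k,T^ky}\circ T^k$ and $T^k\hor t=\hor{\varphi^{-k}t}$. So whenever $k\pm1\in W$, inequality \eqref{eqstep} holds with $\nu$ dilated by $\varphi^k$, for all $\sigma$ supported in $[0,\delta^2\varphi^k]^{d+1}$. We start from the point mass at $0$ and apply this successively for $k=k_0,k_0+5j,k_0+10j,\ldots$, where $k_0=1+\min W$. The support condition holds at each step, since $2\delta^{-2}(\delta^5+\delta^{10}+\cdots)\le\delta^2$. There are at least $(\ell-2)/(5j)$ steps, and the proposition follows from \eqref{eqpar}.
\end{proof}

\section{Bilinear Sums and Prime Numbers}\label{sec4}

In this section $f$ and $\gamma$ are as in \eqref{eqf}, and all constants are absolute. Put $\xi=\hor{\sqrt5}$. The characters of $\T$ are $x\mapsto e((\lambda x_1-\lambda'x_2)/\sqrt5)$ with $\lambda\in\Z[\varphi]$, and the value of this character at $n\xi$ is $e(\lambda n)$. For a rectangle $Q$ of width $w$ and height $h$ let
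\[
Q^*=\{\lambda\in\Z[\varphi]:|\lambda|\le1/w,\ |\lambda'|\le1/h\}.
\]
We begin with two standard counting estimates.

\begin{lemma}\label{Lecount}
Let $Q_1,Q_2$ be rectangles, $u_1,u_2\in\Z$ and $J\ge1$. The number of integers $0\le n\le J$ with $u_1n\xi\in Q_1$ and $u_2n\xi\in Q_2$ is
\[
\ll J\,|Q_1|\,|Q_2|\cdot\#\{(\lambda_1,\lambda_2)\in Q_1^*\times Q_2^*:\|\lambda_1u_1+\lambda_2u_2\|\le1/J\}.
\]
The corresponding bound holds for a single rectangle.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\kappa\ge0$ with $\kappa\ge1$ on $[-1,1]$ whose Fourier transform is supported in $[-1/3,1/3]$. The indicator function of a rectangle $Q$ with centre $(z_1,z_2)$ is majorized by the periodization of $\kappa((x_1-z_1)/w)\kappa((x_2-z_2)/h)$. This is a trigonometric polynomial with frequencies in $Q^*$ and coefficients $O(|Q|)$. Insert these majorants and the weight $\kappa(n/J)$. By Poisson summation, $\sum_n\kappa(n/J)e(\alpha n)$ is $O(J)$ and vanishes if $\|\alpha\|>1/J$.
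\end{proof}

\begin{lemma}\label{Ledio}
Let $k\ne0$ be an integer, $\beta\in\R$, $0<\delta<1/2$ and $1\le J\le M$. Then
\[
\#\{1\le u\le M:\|k\varphi u+\beta\|\le\delta\}\ll M/J+\delta M+\delta|k|J^2.
\]
\end{lemma}

\begin{proof}
We may assume that two solutions differ by some $q$ with $1\le q\le J$. Then $\sigma=\|qk\varphi\|$ satisfies $1/(|k|J)\ll\sigma\le2\delta$. On a residue class modulo $q$ the numbers $k\varphi u+\beta$ move around the circle in steps of length $\sigma$. So the class contains $O((\sigma M/q+1)\delta/\sigma)$ solutions. Sum over the $q$ classes.
\end{proof}

\begin{proposition}\label{Prcorr}
Let $\ell\ge1$ be an integer, $Y=\varphi^\ell$ and $X=\lfloor Y^{50}\rfloor$, and let $r$ be an integer with $1\le r\le Y$. For all but $O(Y^{194})$ positive integers $u\le Y^{200}$, both sums
\[
\sum_{0\le n<X}f(un+b_1),\qquad\sum_{0\le n<X}f(un+b_1)\overline{f((u+r)n+b_2)}
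\]
are $O(A^3\ell XY^{-c\gamma})$, uniformly for all integers $b_1,b_2\ge0$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is large. We treat the second sum. For the first, replace by $1$ all factors below that come from $f((u+r)n+b_2)$.

\emph{Splitting the digits.} For $0\le j<212$ let $W_j=[2+j\ell,2+(j+1)\ell)\cap\Z$ and $\Phi_j=\Phi_{W_j,y}$, where $y=\hor{\sqrt5\,b+1}$. By Lemma~\ref{Ledigit}, the digits with indices in $W_j$ contribute the factor $\Phi_j(n\xi)$ to $f(n)$. The summand is therefore a product $f_0(n)f_1(n)\cdots f_d(n)$ with $d=424$, where
\begin{itemize}
\item $f_0(n)=\Phi_0((un+b_1)\xi)$;
\item for $0<i<d$, the factor $f_i(n)$ is $\Phi_j(\tilde un\xi+z)$ or its conjugate, for some $z\in\T$, some $j$ and some $\tilde u\in\{u,u+r\}$, with $(j,\tilde u)\ne(0,u)$;
\item $f_d$ collects all digits of index at least $2+212\ell$.
\end{itemize}
By Proposition~\ref{PrGowers} we have $\|\Phi_0\|_{U^d}\ll\eta^2$, where $\eta=Y^{-c_1\gamma}$ and $0<c_1\le1/2$ is absolute. Put $Y_j=\varphi^2Y^j$ and
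\begin{align*}
B_j&=[-\eta Y_j,\eta Y_j]\times[-\eta/Y_{j+1},\eta/Y_{j+1}],\\
\Omega_j&=\{\lambda\in\Z[\varphi]:|\lambda|\le1/(\eta Y_j),\ |\lambda'|\le Y_{j+1}/\eta\}.
\end{align*}
Then $|B_j|=4\eta^2/Y<1$, $B_j^*\subseteq\Omega_j$ and $\#\Omega_j\ll Y^2$.

\emph{The exceptional set.} We keep those $u$ for which, for all $j$, all $\lambda\in\Omega_j$, $\lambda_0\in\Omega_0$ and both values of $\tilde u$,
\begin{align}
\|\lambda\tilde u+\lambda_0u\|&>Y^{-45}\quad\text{unless }\lambda+\lambda_0\in\Z,\label{eqG1}\\
\|\lambda_0u\|&>Y^{-10}\quad\text{unless }\lambda_0\in\Z.\label{eqG2}
\end{align}
Every $z\in\Z[\varphi]$ is congruent modulo $1$ to $k\varphi$, where $k=(z-z')/\sqrt5$. For $z=\lambda+\lambda_0$ we have $|k|\ll Y^{213}$, and for $z=\lambda_0$ we have $|k|\ll Y^2$. By Lemma~\ref{Ledio} with $J=Y^{10}$, each of these $O(Y^4)$ conditions excludes $O(Y^{190})$ values of $u$. Fix a value that is not excluded.

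\emph{Almost periods.} For $z\in\T$ and $\beta\in dB_j$ we claim that
\begin{equation}\label{eqstable}
\#\{0\le n<X:\Phi_j(\tilde un\xi+z+\beta)\ne\Phi_j(\tilde un\xi+z)\}\ll A^3\ell\eta^{1/2}X.
\end{equation}
For $k\in W_j$ the vector $T^k\beta$ has norm at most $d\eta$. The function $x\mapsto\chi(ax+T^ky)$ is locally constant outside $4a^2$ horizontal or vertical segments of length at most one. So for each $n$ counted in \eqref{eqstable}, the point $\tilde un\xi$ lies in one of $O(A^3\ell)$ rectangles $T^{-k}Q$, where $k\in W_j$ and $Q$ has size $1\times\eta$ or $\eta\times1$. We have $(T^{-k}Q)^*\subseteq\Omega_j$. By \eqref{eqG1} with $\lambda_0=0$, an element $\lambda$ of this set with $\|\lambda\tilde u\|\le1/X$ is a rational integer, and then $\lambda^2=|\lambda\lambda'|\le1/\eta$. By Lemma~\ref{Lecount} each rectangle accounts for $O(\eta^{1/2}X)$ values of $n$. This proves \eqref{eqstable}.

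The digits of index at least $k$ are constant on the blocks of a partition of the nonnegative integers into intervals of lengths $F_k$ and $F_{k-1}$. For $k=2+212\ell$ these lengths are $\gg Y^{212}$. Hence $f_d$ changes its value $O(A^2Y^{38})$ times on $[0,2X]$. For $0\le h\le Y^{10}$ it follows that
\begin{equation}\label{eqtop}
\#\{0\le n\le2X-h:f_d(n+h)\ne f_d(n)\}\ll A^2XY^{-2}.
\end{equation}

We now choose independent random variables $h_1,\ldots,h_d,t_1,\ldots,t_d$. Each $t_i$ is uniform in $B_0$, and $h_d$ is a uniform integer in $[0,Y^{10}]$. For $i<d$ let $(j,\tilde u)$ belong to $f_i$, and let $h_i$ be uniform in
\[
\mathcal H_i=\{h\in\Z:0\le h\le Y^{45},\ \tilde uh\xi\in B_j\}.
\]
By averaging, some translate of $\frac12B_j$ contains $\tilde uh\xi$ for $\gg Y^{45}|B_j|$ integers $h\in[0,Y^{45}]$. Subtracting the least of them shows that $\#\mathcal H_i\gg Y^{45}|B_j|$.

\emph{A density bound.} We claim that $x_i=uh_i\xi+t_i$ has density $O(\eta^{-3})$ on $\T$. Its density at $z$ is a constant multiple of $\Pr(uh_i\xi\in z-B_0)/|B_0|$. For $i=d$, Lemma~\ref{Lecount} and \eqref{eqG2} bound this by $O(\#(\Omega_0\cap\Z))=O(1/\eta)$. For $i<d$, Lemma~\ref{Lecount} bounds it by a constant times the number of pairs
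\[
(\lambda,\lambda_0)\in\Omega_j\times\Omega_0\quad\text{with}\quad\|\lambda\tilde u+\lambda_0u\|\le Y^{-45}.
\]
By \eqref{eqG1}, $\lambda+\lambda_0$ is then a rational integer, of absolute value at most $2/\eta$. So it suffices to show that there are $O(\eta^{-2})$ possible $\lambda$. If $j\ge1$, this holds because $|\lambda|\le1/(\eta Y)$ and $|\lambda'|\le|\lambda_0'|+2/\eta\ll Y/\eta$. If $j=0$, then $\tilde u=u+r$, and so $\|\lambda r\|\le Y^{-45}$. Since $\lambda r\equiv k\varphi\pmod1$ with $|k|\ll Y^3$, this forces $k=0$. Thus $\lambda\in\Z$, which leaves $O(1/\eta)$ choices. The claim follows.

\emph{Removing the factors.} Put $h=h_1+\cdots+h_d$. Replacing $n$ by $n+h$ changes our sum by $O(Y^{45})$. Next we use \eqref{eqstable} and \eqref{eqtop} to remove $h_i$ from the argument of $f_i$, and \eqref{eqstable} to add $t_1+\cdots+t_d$ to the argument of $\Phi_0$. Up to an error $O(A^3\ell\eta^{1/2}X)$ the sum becomes
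\[
\sum_{0\le n<X}\E\Bigl[\Phi_0\bigl(z_n+x_1+\cdots+x_d\bigr)\prod_{i=1}^df_i(n+h-h_i)\Bigr],\qquad z_n=(un+b_1)\xi.
\]
The $i$-th factor of the product does not depend on $(h_i,t_i)$. Apply the Cauchy--Schwarz inequality once for each $i$. It shows that the $2^d$-th power of the modulus of the expectation is at most
\[
\E\prod_{\omega\in\{0,1\}^d}\mathcal J^{|\omega|}\Phi_0\bigl(z_n+x_1^{(\omega_1)}+\cdots+x_d^{(\omega_d)}\bigr),
\]
where $x_i^{(0)},x_i^{(1)}$ are independent copies of $x_i$. If one pair $(x_i^{(0)},x_i^{(1)})$ is fixed, the expectation over the others is nonnegative, since averaging over any one other pair gives the square of an absolute value. We may therefore replace the distributions of the pairs by Haar measure, one after another, at a cost $O(\eta^{-6})$ each. The result is $O(\eta^{-6d}\|\Phi_0\|_{U^d}^{2^d})$. As $6d\le2^d$, each term of the sum over $n$ is $O(\eta^{-1}\|\Phi_0\|_{U^d})=O(\eta)$. This proves the proposition.
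\end{proof}

\begin{lemma}\label{Lebil}
Let $N\ge2$, $N^{2/3}\le H\le N$ and $K\ge1$. Suppose that $|\alpha_n|,|\beta_n|\le1$, and that both vanish for $n<KN/H$. Then
\[
\sum_{N-H<uv\le N}\alpha_u\beta_vf(uv)\ll A^3(\log N)^2HK^{-c\gamma}.
\]
\end{lemma}

\begin{proof}
Let $I=(N-H,N]$. Separate the terms with $u\le\sqrt N$ from those with $u>\sqrt N$, and exchange the variables in the latter. It suffices to bound each part with $U\le u<2U$, where $KN/H\le U\le\sqrt N$, by $O(A^3(\log N)HK^{-c\gamma})$.

Let $Y=\varphi^\ell$ be minimal with $Y^{200}\ge2U$, and put $R=\lfloor K^{1/200}\rfloor\le Y$. Divide the range of $u$ into $O(U/R)$ blocks of at most $R$ consecutive integers. In a block with least element $u_0$, replace the condition $uv\in I$ by $u_0v\in I$. The total error is $O(NR/U+U)=O(H/R)$.

There are $O(H/R)$ pairs consisting of a block and an admissible $v$. By the Cauchy--Schwarz inequality, the square of the modulus of the new sum is
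\[
\ll\frac HR\Bigl(H+\sum_{1\le r<R}\ \sum_{U\le u<2U}\Bigl|\sum_{v:\,u_0v\in I}f(uv)\overline{f((u+r)v)}\Bigr|\Bigr),
\]
where $u_0$ is the least element of the block of $u$. The inner sum has length $\asymp H/U$, and $H/U\ge N^{1/6}\gg Y^{51}$. We cut it into pieces of length $\lfloor Y^{50}\rfloor$ and apply Proposition~\ref{Prcorr}. For each $r$, the exceptional $u$ and the incomplete pieces contribute $O(H/Y)$. So the whole expression is $O(H^2/R+A^3\ell H^2Y^{-c\gamma})$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thprimes}]
We may assume that $x$ is large. Let $Y=\varphi^\ell$ be maximal with $Y\le x^{1/300}$. Every positive integer $q\le Y$ has $\gg Y^{199}$ multiples up to $Y^{200}$. One of them, say $u$, is not exceptional in Proposition~\ref{Prcorr} with $r=1$. Splitting the multiples of $q$ into residue classes modulo $u$, we get for all $t\le x/q$
\begin{equation}\label{eqtypeI}
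\sum_{n\le t}f(qn)\ll A^3\ell\,tY^{-c\gamma}+Y^{250}/q\ll A^3(\log x)x^{1-c\gamma}/q.
\end{equation}
Put $U=Y^{1/2}$. Vaughan's identity \cite[Proposition~13.4]{IK} states that for $n>U$
\[
\Lambda(n)=\sum_{\substack{q\mid n\\q\le U}}\mu(q)\log\frac nq-\sum_{\substack{q\mid n\\q\le U^2}}\alpha_q+\sum_{\substack{uv=n\\u,v>U}}\Lambda(u)\beta_v,
\]
with coefficients $|\alpha_q|\le\log q$ and $|\beta_v|\le\tau(v)$, where $\tau$ is the divisor function. Multiply by $f(n)$ and sum over $U<n\le x$. By \eqref{eqtypeI} and partial summation, the first two terms contribute $O(A^3(\log x)^3x^{1-c\gamma})$.

In the third term, let $D\ge1$. The $v$ with $\tau(v)>D$ contribute
\[
\ll\frac xD\sum_{v\le x}\frac{\tau(v)^2}v\ll\frac{x(\log x)^4}D.
\]
The others contribute $O(DA^3(\log x)^3xU^{-c\gamma})$, by Lemma~\ref{Lebil} with $H=N=x$ and $K=U$. Taking $D=U^{c\gamma/2}$ gives $\sum_{n\le x}\Lambda(n)f(n)\ll A^3(\log x)^4x^{1-c\gamma}$. We conclude by removing the proper prime powers and summing by parts.
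\end{proof}

\section{Proof of Theorems \ref{Thmain}, \ref{Thgen} and \ref{Thshort}}\label{sec5}

From now on constants may depend on $\vartheta$, but not on $b$ or $m$. Put $g(n)=e(\vartheta s_\varphi(n+b))$, which is the case $A=1$ of \eqref{eqf}. Let $N$ be large, $I=(N-H,N]$ and $m\in\cM$. For $p>N^{2/3}$ define
\[
Z(p)=\sum_{k:\,kp\in I}m(k)g(kp).
\]
This depends only on the values $m(k)$ with $k<N^{1/3}$. The next two lemmas are a counterpart of the reduction to large primes in \cite[Theorem~1.1]{GL}. In both we assume that $H\ge N^{2/3}$.

\begin{lemma}\label{Lesmooth}
We have
\[
\sum_{n\in I}m(n)g(n)=\sum_{p>N^{2/3}}m(p)Z(p)+O\bigl(H(\log N)^3(HN^{-2/3})^{-c}\bigr).
\]
\end{lemma}

\begin{proof}
Let $P^+(n)$ and $P^-(n)$ be the largest and the smallest prime factor of $n$, with $P^+(1)=1$. The main term is exactly the contribution of the $n$ with $P^+(n)>N^{2/3}$. Put $K=(HN^{-2/3})^{1/2}$. We may assume that $K\ge2$.

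Let $\mathcal V$ be the set of $v\in(N^{1/3},N^{2/3}]$ that become at most $N^{1/3}$ when the full power of $P^-(v)$ is removed. An integer $n$ has at most one factorization
\[
n=uv,\qquad v\in\mathcal V,\qquad P^+(u)<P^-(v),
\]
and if it has one, then $P^+(n)\le N^{2/3}$.

Conversely, suppose that $n>N^{1/3}$, that $P^+(n)\le N^{2/3}$, and that no proper prime power larger than $N^{1/3}$ divides $n$. Multiply the prime power factors of $n$ in decreasing order of the primes until the product $v$ exceeds $N^{1/3}$. Either the last factor is at most $N^{1/3}$, or it is a prime and is the only factor. In both cases $v\in\mathcal V$. So the factorization exists for all $n\in I$ with $P^+(n)\le N^{2/3}$, with $O(HN^{-1/6}+N^{1/2})=O(H/K)$ exceptions.

We have $v>N^{1/3}\ge KN/H$. If $u<KN/H$, then $n<N/K$. This is possible only if $H>N/2$, and so it concerns $O(H/K)$ terms. In the remaining terms $m(n)=m(u)m(v)$, and we separate the variables by
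\[
\mathbf 1_{P^+(u)<P^-(v)}=\int_0^1e\bigl(tP^-(v)-tP^+(u)\bigr)\sum_{1\le h\le N}e(-ht)\,dt.
\]
The sum over $h$ has $L^1$-norm $O(\log N)$. Lemma~\ref{Lebil} now gives the bound $O(H(\log N)^3K^{-c})$.
\end{proof}

\begin{lemma}\label{Letail}
Put $E(K)=\sum_{N^{2/3}<p\le H/K}|Z(p)|$. There is a constant $C\ge1$ such that
\begin{equation}\label{eqtail1}
E\bigl((\log N)^C\bigr)\ll H/(\log N)^2.
\end{equation}
If $N/H\le\exp((\log N)^{1/3})$, then
\begin{equation}\label{eqtail2}
E(K)\ll K^{-1/2}H/\log N\qquad(1\le K\le\log N).
\end{equation}
\end{lemma}

\begin{proof}
The sum $E(K)$ is empty if $K\ge HN^{-2/3}$, so let $4\le K<HN^{-2/3}$. Writing $|Z(p)|=\beta_pZ(p)$ with $|\beta_p|=1$ turns $E(K)$ into a bilinear sum in $k$ and $p$, in which $p\ge KN/H$. Terms with $k<K^{1/2}N/H$ have $kp<N/2$. They occur only if $H>N/2$, and their number is then $O(HK^{-1/2})$. Lemma~\ref{Lebil} applies to the other terms and gives $E(K)\ll H(\log N)^2K^{-c}$. This proves \eqref{eqtail1}.

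For \eqref{eqtail2}, consider the primes $H/(2K)<p\le H/K$, where $1\le K\le(\log N)^C$. There are $O(H/(K\log N))$ of them. Each $Z(p)$ has at most $3K$ terms, and these satisfy $k\le2KN/H$, so that $\log(2k)\ll(\log N)^{1/3}$. Expand $\sum_p|Z(p)|^2$. The diagonal contributes $O(H/\log N)$. A pair $k_1\ne k_2$ leads to the sum of $g(k_1p)\overline{g(k_2p)}$ over the primes in an interval. By Theorem~\ref{Thprimes} with $|\cA|=2$, this sum is $O(N\exp(-c(\log N)^{2/3}))$. All these pairs together are therefore negligible, and $\sum_p|Z(p)|^2\ll H/\log N$.

By the Cauchy--Schwarz inequality these primes contribute $O(K^{-1/2}H/\log N)$. Summing over dyadic ranges and using \eqref{eqtail1} gives \eqref{eqtail2}.
\end{proof}

\begin{lemma}\label{Lemainterm}
For $H=N$ we have, uniformly in $m\in\cM$ and $b\ge0$,
\[
\sum_{p>N^{2/3}}|Z(p)|=(C_\vartheta(m)+o(1))\frac N{\log N}.
\]
If $\vartheta$ is rational, the term $o(1)$ is $O((\log N)^{-1/26})$.
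\end{lemma}

\begin{proof}
Let $K_0\le(\log N)^{1/13}$ be a positive integer. By \eqref{eqtail2}, the primes $p\le N/K_0$ contribute $O(K_0^{-1/2}N/\log N)$. The terms $K\ge K_0$ of the series $C_\vartheta(m)$ add up to $O(K_0^{-1/2})$.

Let $K<K_0$. For $N/(K+1)<p\le N/K$ we have $Z(p)=\sum_{k\le K}m(k)g(kp)$. By the prime number theorem with the classical error term, the number of these primes is
\[
\frac N{K(K+1)\log N}\Bigl(1+O\Bigl(\frac{\log\log N}{\log N}\Bigr)\Bigr).
\]
A nontrivial character of $\Gamma^K$, evaluated at $(g(p),g(2p),\ldots,g(Kp))$, has the form \eqref{eqf} with $A\le K$ and $\theta_a\in\vartheta\Z$. By Theorem~\ref{Thprimes} and Weyl's criterion, for fixed $K$ these vectors become equidistributed in $\Gamma^K$, uniformly in $b$. The functions $(z_k)\mapsto|\sum_{k\le K}m(k)z_k|$ are uniformly bounded and equicontinuous. So the mean of $|Z(p)|$ over these primes tends to $\E|\sum_{k\le K}m(k)\zeta_k|$, uniformly in $m$ and $b$. Letting first $N$ and then $K_0$ tend to infinity proves the first assertion.

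If $\vartheta$ has denominator $q$, take $K_0=\lfloor(\log N)^{1/13}\rfloor$. Then $\gamma\gg K_0^{-11}$ for every nontrivial character, so its sum over our primes is $O(N\exp(-c(\log N)^{2/13}))$. Fourier inversion on the finite group $\Gamma^K$ costs a factor of at most $Kq^K=\exp(O((\log N)^{1/13}))$. The dominant error is thus $O(K_0^{-1/2}N/\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thgen}]
Lemmas~\ref{Lesmooth} and~\ref{Lemainterm} give the upper bound. Given $m\in\cM$, change its values at the primes $p>N^{2/3}$ so that $m(p)Z(p)=|Z(p)|$. This does not change any $Z(p)$. For the new function the sum is $(C_\vartheta(m)+o(1))N/\log N$, which gives the lower bound.

If only $|m|\le B$ is assumed, the proofs of Lemmas~\ref{Lesmooth} and~\ref{Letail} give the same bounds multiplied by $B^2$ and $B$, respectively. The last assertion then follows from \eqref{eqtail2} with $K=1$.
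\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thmain}]
Let $\vartheta=1/2$, so that the $\zeta_k$ are independent signs. If $m$ is real, the modification in the previous proof can be made with values $\pm1$. By Lemmas~\ref{Lesmooth} and~\ref{Lemainterm}, it remains to maximize $C_{1/2}(m)$ over real $m$.

The quantity $\E|\sum_{k\le K}m(k)\zeta_k|$ is even and convex in each $m(k)$. It is therefore largest when all $m(k)=\pm1$, and it then equals $w_K=\E|\zeta_1+\cdots+\zeta_K|$. We have $w_0=0$ and $w_K-w_{K-1}=\Pr(\zeta_1+\cdots+\zeta_{K-1}=0)$. Consequently
\[
\sum_{K\ge1}\frac{w_K}{K(K+1)}=\sum_{K\ge1}\frac{w_K-w_{K-1}}K=\sum_{j\ge0}\binom{2j}j\frac{4^{-j}}{2j+1}=\arcsin1=\frac\pi2.
\]

For the last assertion let $N_j=2^{2^j}$. The intervals $(N_j^{2/3},N_j]$ are disjoint. Put $m(p)=1$ for the primes outside them. For $j=1,2,\ldots$ in turn, choose $m(p)=\pm1$ on the $j$-th interval so that $m(p)Z(p)=|Z(p)|$ for $H=N=N_j$. Extend $m$ completely multiplicatively. Lemmas~\ref{Lesmooth} and~\ref{Lemainterm} give the claim along $(N_j)$.
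\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thshort}]
For each $n\in I$ with $P^+(n)>H$, let $q_n$ be the full power of $P^+(n)$ in $n$. This prime divides no other element of $I$. Put $m(q_n)=\pm\overline{g(n)}$, with the same sign for all $n$, and $m=1$ at all other prime powers. These $n$ contribute $\pm L(N,H)$, and the other terms do not depend on the sign. Hence
\begin{equation}\label{eqlower}
S_b(N,H)\ge L(N,H)\qquad(1\le H\le N).
\end{equation}

Let $H\ge N^{2/3+\varepsilon}$. The error in Lemma~\ref{Lesmooth} is then $O_\varepsilon(H/\log N)$, and $\sum_{p>H}|Z(p)|\le L(N,H)$. If $N/H\le\exp((\log N)^{1/3})$, then $E(1)\ll H/\log N$ by \eqref{eqtail2}. Otherwise \eqref{eqtail1} and Mertens' theorem give
\[
E(1)\ll\frac H{(\log N)^2}+\sum_{H/(\log N)^C<p\le H}\frac Hp\ll\frac{H\log\log N}{\log N}\ll\frac{H\log\log(9N/H)}{\log N}.
\]
Together with \eqref{eqlower} this proves \eqref{eqshort}.

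The upper bound in \eqref{eqorder} is trivial for $H\le N^{3/4}$. For larger $H$ it follows from \eqref{eqshort}, because the Brun--Titchmarsh inequality gives $L(N,H)\ll\sum_{k\le N/H}H/(k\log N)$.

For the lower bound we use a classical argument of Erd\H os. Every prime power dividing $\binom NH$ is at most $N$, and the primes larger than $H$ contribute at most $N^{L(N,H)}$. Since $\binom NH\ge(N/H)^H$, we get
\[
L(N,H)\ge H\,\frac{\log(N/H)}{\log N}-\pi(H).
\]
We have $\pi(H)\le2H/3$ and $\pi(H)\ll H/\log(2H)$. So for large $N$ the right-hand side is $\gg H$ if $H\le N^{3/4}$. It is $\gg H\log(2N/H)/\log N$ if $N^{3/4}<H\le N/C_1$, where $C_1$ is a large constant. In these ranges \eqref{eqlower} suffices. If $H>N/C_1$, then $I$ contains $\gg H/\log N$ primes $p>N/2$. They divide no other element of $I$, so the construction used for \eqref{eqlower} gives $S_b(N,H)\gg H/\log N$.
\end{proof}

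\section{Possible extensions}

Theorem~\ref{Thmain} leaves no room for improving the main term for real multiplicative functions, and \eqref{eqorder} gives the order on all intervals. We have not settled the following questions.
\begin{enumerate}
\item Evaluate $C_\vartheta$ for rational $\vartheta$. For complex $m$ and $\vartheta=1/2$ we have shown that $\pi/2\le C_{1/2}<2$. For irrational $\vartheta$, convexity and rotation invariance show that the supremum is attained at $m=1$, so that $C_\vartheta$ does not depend on $\vartheta$.
\item Extend the asymptotic formula \eqref{eqshort} below $H=N^{2/3}$. Products of three primes of similar size then have no factorization to which Lemma~\ref{Lebil} applies.
\item Find the analogue of Theorem~\ref{Thgen} for Ostrowski expansions. For quadratic irrationals there is again a torus with a hyperbolic automorphism, and the first task is to compute the corner weights of Lemma~\ref{Lecorner}.
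\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BSZ} J.~Bourgain, P.~Sarnak and T.~Ziegler, Disjointness of Moebius from horocycle flows, in: \emph{From Fourier Analysis and Number Theory to Radon Transforms and Geometry}, Springer, 2013, 67--83.

\bibitem{DT} C.~Dartyge and G.~Tenenbaum, Sommes des chiffres de multiples d'entiers, \emph{Ann. Inst. Fourier} 55 (2005), 2423--2474.

\bibitem{DMR} M.~Drmota, C.~M\"ullner and J.~Rivat, Gelfond's polynomial question for linear recurrence based expansions, arXiv:2612.35125.

\bibitem{DMS1} M.~Drmota, C.~M\"ullner and L.~Spiegelhofer, M\"obius orthogonality for the Zeckendorf sum-of-digits function, \emph{Proc. Amer. Math. Soc.} 146 (2018), 3679--3691.

\bibitem{DMS2} M.~Drmota, C.~M\"ullner and L.~Spiegelhofer, Primes as sums of Fibonacci numbers, \emph{Mem. Amer. Math. Soc.} 305 (2025), no.~1537.

\bibitem{GL} A.~Granville and Y.~Lamzouri, Large values of exponential sums with multiplicative coefficients, arXiv:2604.02306.

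\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Katai} I.~K\'atai, A remark on a theorem of H.~Daboussi, \emph{Acta Math. Hungar.} 47 (1986), 223--225.

\bibitem{Ko} J.~Konieczny, Gowers norms for the Thue--Morse and Rudin--Shapiro sequences, \emph{Ann. Inst. Fourier} 69 (2019), 1897--1913.

\bibitem{MR} C.~Mauduit and J.~Rivat, Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers, \emph{Ann. of Math.} 171 (2010), 1591--1646.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, Exponential sums with multiplicative coefficients, \emph{Invent. Math.} 43 (1977), 69--82.

\bibitem{MS} C.~M\"ullner and A.~Shubin, Prime numbers in several bases, arXiv:2612.37592.

\bibitem{Parry} W.~Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem{Sarnak} P.~Sarnak, Three lectures on the M\"obius function, randomness and dynamics, Institute for Advanced Study, 2011.

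\bibitem{Sp} L.~Spiegelhofer, The level of distribution of the Thue--Morse sequence, \emph{Compos. Math.} 156 (2020), 2560--2587.

\end{thebibliography}

\end{document}
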